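\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newenvironment{main}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}
\title{Characters of Degree $p^aq^b$ of Normal Subgroups\\ of $M$-Groups of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is a long-standing conjecture that normal subgroups of $M$-groups of odd order are $M$-groups. Loukaki proved it for groups of order $p^aq^b$. We move her hypothesis from the order of the group to the degree of a single character: if $N$ is a normal subgroup of any $M$-group of odd order, then every irreducible character of $N$ of degree $p^aq^b$ is monomial. The proof uses a relative form of the Jin--Fan criterion for even-multiplicity modules. It does not use Loukaki's theorem, and so gives a short new proof of it.
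\end{abstract}

\section{Introduction}
An irreducible character of a finite group $G$ is \emph{monomial} if it is induced from a linear character of a subgroup, and $G$ is an \emph{$M$-group} if all its irreducible characters are monomial. Dornhoff~\cite{Do} proved in 1967 that normal Hall subgroups of $M$-groups are $M$-groups, and asked about arbitrary normal subgroups. Dade~\cite{D73} and, independently, van der Waall found a counterexample of order $2^9\cdot7$. For groups of odd order the answer is conjectured to be positive.

This conjecture motivates much of the work on hyperbolic symplectic modules~\cite{D81,L03,JF}. Dade used these modules to prove the following~\cite[Theorem 0]{D81}.

\begin{thm}[Dade]
Let $p$ be an odd prime, let $G$ be $p$-solvable, and let $\chi\in\Irr(G)$ be monomial of $p$-power degree. If $N\trianglelefteq G$, then the irreducible constituents of $\chi_N$ are monomial.
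\end{thm}

The theorem fails when two primes divide $\chi(1)$. Moreover, a character of $N$ of prime power degree need not lie under such a character of $G$. To go further one must use the monomiality of other characters of $G$. Loukaki did so in her thesis~\cite{L01}; see also~\cite{L06,Le}.

\begin{thm}[Loukaki]\label{Lou}
If $G$ is an $M$-group of odd order $p^aq^b$, then every normal subgroup of $G$ is an $M$-group.
\end{thm}

Recently Huang and Hua~\cite{HH} proved the conjecture for groups of Fitting height at most $3$. They also disproved Isaacs' conjecture that $M$-groups of odd order are super $M$-groups, which would have implied the general case. For an arbitrary $M$-group of odd order, it is known from~\cite{I81} that the primitive characters of normal subgroups are linear.

Our main result places no restriction on the structure of the $M$-group or on the number of primes dividing its order.

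\begin{main}{Theorem A}
Let $G$ be an $M$-group of odd order and let $N\trianglelefteq G$. Then every $\theta\in\Irr(N)$ whose degree has at most two distinct prime divisors is monomial.
\end{main}

Theorem A does not settle the whole conjecture. Degrees divisible by three primes remain open, and Section 6 shows which step of our argument fails for them.

We prove a more precise statement. Suppose that $A\le N$ is normal in $G$ and that $\lambda$ is a linear character of $A$ lying under $\theta$. Replacing $G$ and $N$ by the stabilizers of $\lambda$, and $\theta$ by its Clifford correspondent, is called a \emph{linear reduction} of $(G,N,\theta)$. The next theorem answers Question 2 of~\cite{L06} for the characters in Theorem A.

\begin{main}{Theorem B}
Under the hypotheses of Theorem A, some sequence of linear reductions leads from $(G,N,\theta)$ to a triple $(G',N',\theta')$ such that $N'/\ker\theta'$ is nilpotent.
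\end{main}

The obstruction to such a reduction is a symplectic module on which a normal subgroup acts nontrivially. We need to detect it on a small subgroup. For an $\mathbb F_qG$-module $V$, with $q$ prime, let $[V]$ be the formal sum, with coefficients modulo $2$, of the self-dual composition factors of $V$. Let $M\trianglelefteq G$ and $Y\le G$. We call a self-dual module $V$ \emph{$M$-trivial on $Y$} if $M\cap Y$ centralizes every simple module occurring in $[V_Y]$.

\begin{main}{Theorem C}
Let $G$ have odd order, let $M$ be a normal $\ell$-subgroup of $G$ for a prime $\ell\ne q$, and let $V$ be a self-dual $\mathbb F_qG$-module that is not $M$-trivial on $G$. Then there is a $q'$-element $g\in G$ such that $V$ is not $M$-trivial on the nilpotent subgroup $C_M(g_{\ell'})\langle g\rangle$.
\end{main}

The overall strategy is Loukaki's: replace the given character by one with better extension properties and the same symplectic obstruction. Lemma~\ref{vector} and its proof are adapted from~\cite[Theorem 5.1]{L01} and~\cite[Theorem 3.1]{HH}. We also use Isaacs' treatment of fully ramified sections and his passage to normalizers~\cite{I73}. The main new point is that a minimal obstruction is centralized by a Hall $\{p,q\}'$-subgroup of the normal subgroup below it. The replacement can therefore be made in a $\{p,q\}$-section, provided that it respects the subgroup supplied by Theorem C.

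Section 2 proves Theorem C. Section 3 introduces descents along a normal series and relates them to monomial characters. Section 4 carries out the replacement, and Section 5 proves Theorems A and B. Sections 6 and 7 contain examples and applications.

In Sections 2--5 all groups have odd order, and so are solvable. Groups act on modules from the left. Our notation for characters follows~\cite{I}, and $G_\lambda$ denotes a stabilizer. We use Hall's theorems, the Frattini argument and the standard facts on coprime action freely.

\section{Proof of Theorem C}
A symplectic module is \emph{anisotropic} if it has no nonzero isotropic submodule.

\begin{lem}\label{classes}
Let $q$ be an odd prime, and let $V$ and $V'$ be self-dual $\mathbb F_qG$-modules.

{\rm(1)} If $[V]=[V']$, then $[V_Y]=[V'_Y]$ for all $Y\le G$.

{\rm(2)} If $[V_Y]=[V'_Y]$ for all cyclic $q'$-subgroups $Y$, then $[V]=[V']$.

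{\rm(3)} Let $V$ be symplectic. Then $[A^\perp/A]=[V]$ for every isotropic submodule $A$. If $V$ is anisotropic, it is a direct sum of pairwise non-isomorphic self-dual simple modules.

Parts {\rm(1)} and {\rm(2)} also hold for $q=2$.
\end{lem}
\begin{proof}
For (1), note that $V\oplus V'$ has the same composition factors as some $\Delta\oplus\Delta^*$, and that this property survives restriction.

By~\cite[Theorem C]{JF}, a self-dual module has class $0$ if its restrictions to all $2$-quasi-elementary subgroups do. In odd order these subgroups are cyclic, and their Sylow $q$-subgroups centralize every simple module. Applying this to $V\oplus V'$ gives (2).

The first statement of (3) follows from $V/A^\perp\cong A^*$. The second is well known. An anisotropic module is an orthogonal sum of nontrivial simple modules $U$. The adjoint involution of the field $\mathrm{End}_G(U)$ is nontrivial, because a group of odd order has no nontrivial self-dual absolutely simple module. The norm onto the fixed field is surjective. So if two summands were isomorphic, the graph of a suitable isomorphism between them would be isotropic.
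\end{proof}

By (1), a module that is $M$-trivial on $Y$ is $M$-trivial on every subgroup of $Y$.

\medskip
\noindent\emph{Proof of Theorem C.}
We have $V=C_V(M)\oplus V_1$, where $V_1=[V,M]$ is self-dual and $[V_1]\ne0$. By Lemma~\ref{classes}(2), the class of $V_1$ is nonzero on some cyclic $q'$-group $\langle g\rangle$. Then $V$ is not $M$-trivial on $M\langle g\rangle$, so we may assume that $G=M\langle g\rangle$.

For $h\in\langle g\rangle$ put $Y_h=C_M(h_{\ell'})\langle h\rangle$. Suppose that $V$ is $M$-trivial on every $Y_h$. Then it is $M$-trivial on $\langle g\rangle$, so some self-dual $\mathbb F_q[G/M]$-module $U$ has the same class as $V$ on $\langle g\rangle$. Both $U$ and $V$ are $M$-trivial on $Y_h=(M\cap Y_h)\langle h\rangle$, and their classes agree on $\langle h\rangle$. Hence their classes agree on $Y_h$.

If $x\in Mh$, then $x_{\ell'}$ is $M$-conjugate to $h_{\ell'}$, and so $x$ is conjugate to an element of $Y_h$. Thus $[U]=[V]$ by Lemma~\ref{classes}(2), a contradiction.\qed

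\section{Descents}
Fix a finite subgroup $C$ of $\mathbb C^\times$ of odd order, and let $\iota\in\Irr(C)$ be the inclusion. For a set of primes $\rho$, write $C_\rho$ for the Hall $\rho$-subgroup of $C$ and $\iota_\rho$ for the restriction of $\iota$ to it. Throughout, $X$ is a group with $C\le Z(X)$.

By a \emph{symplectic $X$-module} we now mean a direct sum $W=\bigoplus_\ell W_\ell$ of $\mathbb F_\ell[X/C]$-modules with a nondegenerate invariant alternating bicharacter $\langle\ ,\ \rangle:W\times W\to C$. Let $W*X$ be the set $W\times X$ with multiplication
$$(v,x)(w,y)=\bigl(v+xw,\ \langle v,xw\rangle^{1/2}xy\bigr).$$
Its normal subgroup $W*C$ has a unique irreducible representation over $\iota$, of degree $|W|^{1/2}$. This extends to a representation $\Omega$ of $(W*C)\rtimes X/C$, the Weil representation (see~\cite{I73}).

If $C\le A\le X$ and $\mathfrak X$ affords $\psi\in\Irr(A|\iota)$, then $(v,x)\mapsto\Omega(v,xC)\otimes\mathfrak X(x)$ affords a character $W*\psi$ of $W*A$. This gives a bijection
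$$\Irr(A|\iota)\longrightarrow\Irr(W*A|\iota).$$
It commutes with restriction, induction, conjugation by $X$, and multiplication by linear characters of $A/C$. If $W$ is a $q$-group, the same applies to subgroups $A\ge C_q$.

\subsection*{Steps}
Assume that the exponent of $X$ divides $|C|$. Let $E\trianglelefteq X$, where $E/C$ is an elementary abelian $\ell$-group. Put $R=Z(E)$ and $V=E/R$, and choose $\lambda\in\Irr(R|\iota)$. Then $R=C\times\ker\lambda$, and commutation makes $V$ symplectic. A \emph{section} is a map $s:V\to E/\ker\lambda$ that lifts the identity of $V$ and satisfies
$$s(v)s(w)=\langle v,w\rangle^{1/2}s(v+w).$$

Sections exist. Indeed, the operation $xy\langle xR,yR\rangle^{-1/2}$ makes $E/\ker\lambda$ an abelian group of exponent $|C|$, in which $C$ is therefore a direct factor. Two sections differ by an element of $\Hom(V,C)$, so $V$ acts regularly on the sections by conjugation. Glauberman's lemma gives the following fact.
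\begin{itemize}
\item[$(*)$] An $\ell'$-subgroup $L$ of $X_\lambda$ fixes some section, and the sections fixed by $L$ form one orbit under $C_V(L)$.
\end{itemize}

Let $U$ be the stabilizer of a section $s$ in $X_\lambda$, and put $X'=U/\ker\lambda$. Then $X_\lambda=EU$ and $E\cap U=R$, and $(v,x)\mapsto s(v)x$ is an isomorphism
$$V*X'\cong X_\lambda/\ker\lambda.$$
We call the passage from $X$ to $X'$ a \emph{step} across $E$, with \emph{module} $V$. (A prime will never denote a derived subgroup.)

Let $C=K_0\le K_1\le\cdots$ be a series of normal subgroups of $X$ with elementary abelian factors. After a step across $K_1$, the images of the $U\cap K_i$, for $i\ge1$, form such a series in $X'$, and we can continue. A sequence of $n$ steps is a \emph{descent of length $n$}. After $i$ steps we have a group $X_i=U_i/D_i$, where $U_i\le X$ and $U_i\cap K_i=C\times D_i$. We identify $X_i/C$ with the subgroup $U_iK_i/K_i$ of $X/K_i$. The next step is across $E_i=(U_i\cap K_{i+1})/D_i$. The modules $V^1,\dots,V^n$ of the steps are all $U_n$-modules.

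\subsection*{Monomial characters}
Linear reductions preserve monomiality: if a monomial character lies over a linear character of a normal subgroup, its Clifford correspondent is monomial (\cite[Problem 6.11]{I}; a proof is in~\cite[Section 3]{L06}). When making a linear reduction, we shall also factor out the kernel of the linear character.

\begin{lem}\label{reduce}
Consider a step from $X$ to $X'$ across $E$ with module $V$, and let $W$ be a symplectic $X$-module centralized by $E$. Let $A$ be a maximal isotropic $X'$-submodule of $W\perp V$, and put $W'=A^\perp/A$. Then $W'$ is anisotropic, and $W'*X'$ arises from $W*X$ by two linear reductions inside $W*E$. In particular, if all members of $\Irr(W*X|\iota)$ are monomial, so are all members of $\Irr(W'*X'|\iota)$.
\end{lem}
\begin{proof}
Since $E$ centralizes $W$, the subgroup $R$ is normal in $W*X$. Reduction at $\lambda$ gives $W*(V*X')=(W\perp V)*X'$. In this group $A*C$ is normal and abelian. Its character $(a,c)\mapsto c$ has stabilizer $A^\perp*X'$, and reduction at this character gives $W'*X'$.
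\end{proof}

The next lemma is a variant of an argument of Dade~\cite[Section 4]{D81}.

\begin{lem}\label{monomial}
Suppose that all members of $\Irr(W*X|\iota)$ are monomial, and let $M=E/C$ be a normal $q'$-subgroup of $X/C$. Then every $\psi\in\Irr(X|\iota)$ is induced from a subgroup $I\ge C$ such that $W_q$ is $M$-trivial on $I/C$.
\end{lem}
\begin{proof}
Let $W*\psi$ be induced from a linear character $\alpha$ of $J$. Then $C\le J$, and $J(W*C)=W*I$ for some $I\le X$. As $W*\psi$ is induced from $W*I$, the character $\psi$ is induced from $I$.

Put $B=J\cap(W_q*C)$, and let $A$ be its image in $W_q$. Since $\alpha$ is linear and lies over $\iota$, the $I$-submodule $A$ is isotropic. Let $L$ be a Hall $q'$-subgroup of $J\cap(W*E)$. Then $J=BN_J(L)$, and $L$ acts on $W$ as $E\cap I$ does. By Lemma~\ref{classes}(3) it suffices to prove that $[A^\perp,L]\le A$.

Suppose that $v\in[A^\perp,L]\setminus A$. As in $(*)$, the nondegenerate space $[W_q,L]$ has a unique $L$-invariant section $s$ in $W_q*C$, and so $N_J(L)$ fixes $s$. Put $d=s(v)\notin J$. Since $B$ centralizes $A^\perp*C$, we have $xdx^{-1}=s(xv)$ for all $x\in J$.

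Let $x\in J$ with $d^{-1}xd\in J$. Then $d^{-1}xdx^{-1}\in B$, so $a=xv-v$ lies in $A\cap[W_q,L]=[A,L]$. Also $\langle v,xv\rangle=\langle v,a\rangle=1$, whence $d^{-1}xdx^{-1}=s(a)$. Now $\alpha\circ s$ is an $L$-invariant linear character of $[A,L]$, so it is trivial. Thus $\alpha(d^{-1}xd)=\alpha(x)$ for all such $x$. By Mackey's criterion $\alpha$ does not induce irreducibly, a contradiction.
\end{proof}

To force $I$ to contain a prescribed subgroup, we use a familiar device from the proof of Brauer's induction theorem.

\begin{lem}\label{force}
Let $p\in\pi$, where $\pi$ is a set of primes. Let $\sigma C$ be a $\pi'$-element of $X/C$, and let $P$ be a Sylow $p$-subgroup of the preimage of $C_{X/C}(\sigma C)$. Assume that $\iota_{\pi'}$ extends to $X$ and that $\iota_p$ extends to $P$. Then there is $\psi\in\Irr(X|\iota)$ such that every subgroup from which $\psi$ is induced contains a conjugate of $Y=C\langle\sigma\rangle P$.
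\end{lem}
\begin{proof}
We have $X=X^\circ\times C_{\pi'}$ for some $X^\circ$, and we may take $\sigma$ to be a $\pi'$-element of $X^\circ$. Then $P$ is a Sylow $p$-subgroup of $C_X(\sigma)$, and $Y=C_{p'}\times\langle\sigma\rangle\times P$. Let $\eta$ extend $\iota_p$ to $P$, and put
$$f=\sum_{\xi\in\Irr(\langle\sigma\rangle)}\xi(\sigma)^{-1}\,(\iota_{p'}\times\xi\times\eta).$$
Every conjugate of $\sigma$ in $Y$ lies in $\langle\sigma\rangle$. Hence $f^X(\sigma)=o(\sigma)|C_X(\sigma):Y|$, which is prime to $p$. Fix a maximal ideal $\mathfrak p\ni p$ of the ring of algebraic integers. Then $\psi(\sigma)\notin\mathfrak p$ for some $\psi\in\Irr(X|\iota)$.

If $\psi$ is induced from $I$, then $\psi(\sigma)$ is a sum of algebraic integers indexed by the cosets of $I$ fixed by $\sigma$, and the terms are constant on $P$-orbits. So some coset is fixed by both $\sigma$ and $P$. Finally $C\le I$, because $C$ is central.
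\end{proof}

\subsection*{Passing to a Hall normalizer}
Let $\pi$ be a set of primes. A descent of length $n$ is a \emph{$\pi$-descent} if, for each factor $K_{i+1}/K_i$ of the series that is a $\pi'$-group,
\begin{itemize}
\item $E_i/C$ is the whole of $K_{i+1}/K_i$ when $i\le n$, and
\item $V^{i+1}=0$ when $i<n$.
\end{itemize}

Suppose that the series ends at $K=K_n$. A \emph{Hall pair} $(H,\mu)$ consists of a Hall $\pi'$-subgroup $H$ of $K$ and a linear character $\mu$ of $H$ extending $\iota_{\pi'}$. Put
$$X^\flat=N_X(H)_\mu/\ker\mu.$$
This group contains $C$ and inherits a series $K_i^\flat$. Since $H=C_{\pi'}\times\ker\mu$, the quotient $K^\flat/C$ is a $\pi$-group. We say that descents of $X$ and $X^\flat$ of length $n$ \emph{correspond} if
\begin{itemize}
\item $H\le U_n$ and $U_n^\flat=N_{U_n}(H)_\mu/\ker\mu$;
\item the natural maps from $N_{U_n}(H)_\mu$ identify $X_n^\flat$ with $X_n$;
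\item the modules of the descent of $X^\flat$ are the $C_{V^i}(H)$.
\end{itemize}

\begin{lem}\label{hall}
Every $\pi$-descent of $X$ of length $n$ corresponds to a descent of $X^\flat$ for some Hall pair. Conversely, for any Hall pair, every descent of $X^\flat$ of length $n$ corresponds to a $\pi$-descent of $X$.
\end{lem}
\begin{proof}
We first treat one step across $E=K_1$, for a given Hall pair.

Suppose that $E/C$ is a $\pi'$-group. Then $\mu\times\iota_\pi$ restricts to a linear character $\lambda$ of $E$. Hence $E$ is abelian, $V=0$, and $N_X(H)_\mu\le X_\lambda=U$. The image of $(H,\mu)$ is a Hall pair of $X'$ with $(X')^\flat=X^\flat$. This matches the trivial step of $X^\flat$.

Suppose that $E/C$ is a $\pi$-group. Then $E^\flat\cong C_E(H)$. The subspaces $C_{E/C}(H)$ and $[E/C,H]$ are orthogonal, so $Z(E^\flat)\cong C_R(H)$. By coprime action and $(*)$, restriction is a bijection from the $H$-invariant pairs $(\lambda,s)$ for $E$ to the pairs for $E^\flat$. It commutes with the action of $N_X(H)_\mu$. For such a pair, $(H,\mu)$ maps isomorphically to a Hall pair $(H',\mu')$ of $X'$. As $\ker\lambda$ is a $\pi$-group, $N_U(H)$ maps onto $N_{X'}(H')$. So $(X')^\flat$ is the result of the corresponding step of $X^\flat$, whose module is $C_V(H)$.

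The second assertion follows by induction. For the first, start with the Hall pair $(C_{\pi'},\iota_{\pi'})$ of $X_n$ and work backwards. At a $\pi'$-factor take the full preimage, and at a $\pi$-factor lift to $U$ by the Schur--Zassenhaus theorem. The resulting subgroups have the order of Hall $\pi'$-subgroups, because we began with a $\pi$-descent. Each step is then of the kind treated above.
\end{proof}

\section{Frames in $\{p,q\}$-groups}
In this section $p$ and $q$ are distinct odd primes and $\pi=\{p,q\}$. We begin with two lemmas on coprime action.

\begin{lem}\label{vector}
Let a $q'$-group $T$ act on a $q$-group $\Sigma$, and let $W$ be an $\mathbb F_p[\Sigma\rtimes T]$-module. Then some $w\in C_W(T)$ satisfies $C_\Sigma(w)=C_\Sigma(C_W(T))$.
\end{lem}
\begin{proof}
We use induction on $|\Sigma|+\dim W$. We may assume that $\Sigma\ne1$ acts faithfully and that $C_W(T)\ne0$.

Suppose that $W_\Sigma$ is not homogeneous. Take one homogeneous component $W_i$ from each $T$-orbit, with stabilizer $T_i$, and choose $w_i\in C_{W_i}(T_i)$ by induction. Let $w$ be the sum of the translates of the $w_i$, one in each component. Since $C_W(T)$ projects into $C_{W_i}(T_i)$, this $w$ works. So assume that $W_\Sigma$ is homogeneous.

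Suppose that $W_A$ is not homogeneous for some $T$-invariant abelian $A\trianglelefteq\Sigma$. Then $\Sigma$ is transitive on the components of $W_A$. Let $\Sigma_0$ be the product of $\Phi(\Sigma)$ and the stabilizer of one component. It is a proper $T$-invariant normal subgroup. Summing the components over $\Sigma_0$-orbits gives $W=\bigoplus_{i\in\mathcal I}W_i$, where $\Sigma/\Sigma_0$ acts regularly on $\mathcal I$.

By induction there is $v=\sum v_i\in C_W(T)$ with $C_{\Sigma_0}(v)=C_{\Sigma_0}(C_W(T))$, and we may take $v\ne0$. Choose $j$ with $v_j\neq0$, and let $\mathcal O$ be the $\Sigma T$-orbit of $v_j$. Since $|\Sigma T|$ is odd, $\mathcal O\cap-\mathcal O=\emptyset$. Define $w=\sum w_i$ by changing the sign of $v_i$ whenever $v_i\in\mathcal O$ and $i\notin Tj$. Then $T$ fixes $w$, and $\{i\mid w_i\in\mathcal O\}=Tj$. The $q$-group $C_\Sigma(w)$ preserves this set of $q'$-size, so it fixes a point and lies in $\Sigma_0$. Thus $C_\Sigma(w)=C_{\Sigma_0}(v)$, as required.

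In the remaining case, every $T$-invariant abelian normal subgroup of $\Sigma$ is cyclic and acts fixed-point-freely. By P.~Hall's theorem~\cite[III.13.10]{H}, $\Sigma/Z(\Sigma)$ is abelian. Let $0\ne w\in C_W(T)$. Then $C_\Sigma(w)\cap Z(\Sigma)=1$, so $C_\Sigma(w)Z(\Sigma)$ is abelian, normal and $T$-invariant. Hence $C_\Sigma(w)=1$.
\end{proof}

\begin{lem}\label{join}
Let $S$ act coprimely on a $\pi$-group $A$, and let $P$ be a Sylow $p$-subgroup of $C_A(S)$. Then the $q$-subgroups of $A$ normalized by both $S$ and $P$ generate a $q$-group.
\end{lem}
\begin{proof}
Let $W$ be a minimal $S$-invariant normal subgroup of $A$. By induction, the images of these subgroups generate a $q$-group $B/W$. We may assume that $W$ is a $p$-group. Then $C_W(S)\le P$, so each of our subgroups is normalized, and hence centralized, by $C_W(S)$. Each lies in some $S$-invariant Sylow $q$-subgroup of $B$. These Sylow subgroups are conjugate under $C_W(S)$, so each of our subgroups lies in all of them.
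\end{proof}

Now let $X$ and $C=K_0\le\dots\le K_n=K$ be as in Section 3, and assume that $K/C$ is a $\pi$-group. A frame records what happens at the $q$-factors of a descent and leaves the $p$-factors free.

\begin{defn}\rm
A \emph{frame} of $X$ is a triple $(Q,\delta,S)$ such that

(i) $Q$ is a $q$-subgroup of $K$ containing $C_q$;

(ii) $\delta\in\Irr(Q|\iota_q)$, and its restriction to each $Q_i=Q\cap K_i$ is a multiple of an irreducible character $\delta_i$;

(iii) $S\ge C_{\pi'}$ is a $\pi'$-subgroup of $X$ that normalizes $Q$ and fixes $\delta$.

\noindent Its \emph{stabilizer} is $\mathcal N=N_X(Q)_\delta\cap N_X(S)$. Its \emph{module} is the $\mathbb F_q\mathcal N$-module
$$\Lambda=\bigoplus_{i=1}^n\{\nu\in\Irr(Q_i/Q_{i-1})\mid\nu\delta_i=\delta_i\}.$$
For $1\le i\le n$, let $A_i$ be the stabilizer of $\delta_{i-1}$ in $N_{K_i}(Q)$. An \emph{enlargement} is a $q$-subgroup $Q^+$ with $Q<Q^+\le QA_i$ for some $i$.

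Let $P$ be a Sylow $p$-subgroup of $\mathcal N$. The frame is \emph{rigid} if $SP$ normalizes no enlargement, and \emph{split} if $\iota_p$ extends to $P$. Neither condition depends on the choice of $P$.
\end{defn}

Since $A_j$ normalizes $A_i$ for $i\le j$, the product $A=A_1\cdots A_n$ is a group. It contains $Q$ as a normal subgroup and is normalized by $\mathcal N$.

\begin{lem}\label{sylow}
$P\cap C_A(S)$ is a Sylow $p$-subgroup of $C_A(S)$.
\end{lem}
\begin{proof}
The subgroups $B_i=A_1\cdots A_i$, with $B_0=C$, form a normal series of $A$. Each $B_i/B_{i-1}$ is a quotient of $A_i/(A_i\cap K_{i-1})$. So it is enough to show that $P\cap C_{A_i}(S)$ is a Sylow $p$-subgroup of $C_{A_i}(S)$ whenever $K_i/K_{i-1}$ is a $p$-group.

In that case a $p$-element $x\in A_i$ fixes $\delta_{i-1}$ and satisfies $[Q,x]\le Q_i=Q_{i-1}$. By coprime action $x$ fixes every member of $\Irr(Q|\delta_{i-1})$; see~\cite[Problem 13.13]{I}. Thus the $p$-elements of $C_{A_i}(S)$ generate a normal subgroup of $\mathcal N$, and the claim follows.
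\end{proof}

Consider a step from $X$ to $X'=U/\ker\lambda$ across $E=K_1$, with module $V$. We keep the indices $1,\dots,n$ for the series of $X'$. Write $E_p$ and $E_q$ for the Sylow subgroups of $E$. Frames $(Q,\delta,S)$ of $X$ and $(Q',\delta',S')$ of $X'$ are \emph{linked} if $S\le U$ has image $S'$ and one of the following holds.
\begin{itemize}
\item[(q)] $E/C$ is a $q$-group, $E_q\le Q\le X_\lambda$, $Q/\ker\lambda=V*Q'$, and $\delta=V*\delta'$.
\item[(p)] $E/C$ is a $p$-group, $Q\le U$, and $(Q',\delta')$ is the isomorphic image of $(Q,\delta)$.
\end{itemize}
By the Schur--Zassenhaus theorem, every frame of $X'$ is linked to a frame of $X$. The Frattini argument and the properties of $\psi\mapsto V*\psi$ give the following facts about linked frames.
\begin{itemize}
\item[(L1)] $\mathcal N\cap U$ maps onto $\mathcal N'$, and $\Lambda\cong V_q\oplus\Lambda'$ as modules for $\mathcal N\cap U$.
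\item[(L2)] $QA_1$ contains no enlargement, and $A_i\cap U$ maps onto $A_i'$ for $i\ge2$.
\item[(L3)] In case (q), $A_i/\ker\lambda=V*A_i'$ for $i\ge2$. So the enlargements of $Q$ are the preimages of the groups $V*Q''$, where $Q''$ is an enlargement of $Q'$.
\end{itemize}

Rigidity passes backwards through any step.

\begin{lem}\label{up}
A frame of $X$ that is linked to a rigid frame of $X'$ is rigid.
\end{lem}
\begin{proof}
Choose $P$ to contain a Sylow $p$-subgroup of $\mathcal N\cap U$. By (L1), $P\cap U$ maps onto a Sylow $p$-subgroup of $\mathcal N'$. Case (q) now follows from (L3).

In case (p), suppose that $SP$ normalizes an enlargement $Q^+$. Put $L=QS$ and $L^+=Q^+S$. The $p$-group $C_{E_p}(L)$ is normal in $\mathcal N$, so it lies in $P$. It therefore normalizes $Q^+$, and hence centralizes it. Thus $C_E(L)=C_E(L^+)$. It follows that $[R,L]=[R,L^+]$, so $L^+$ fixes $\lambda$. Also $C_V(L)=C_V(L^+)$, so by $(*)$ the group $L^+$ fixes every section fixed by $L$. Hence $Q^+\le U$. By (L2) its image is an enlargement of $Q'$, which contradicts rigidity in $X'$.
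\end{proof}

For a split frame, a suitable step carries both properties forwards. This is the replacement argument.

\begin{lem}\label{down}
Let $(Q,\delta,S)$ be a rigid split frame of $X$, and let $P$ be a Sylow $p$-subgroup of $\mathcal N$. Then there is a step across $E=K_1$, with $SP\le U$, that links it to a rigid split frame of $X'$.
\end{lem}
\begin{proof}
Suppose first that $E/C$ is a $q$-group. Then $E_q\le Q$, since otherwise $QN_{E_q}(Q)$ would be an enlargement normalized by $SP$. Let $\lambda\in\Irr(R|\iota)$ be the character whose $q$-part lies under $\delta_1$, and use $(*)$ to choose a section fixed by $SP$. This determines a linked frame of $X'$. By (L1), $P$ maps isomorphically onto a Sylow $p$-subgroup of $\mathcal N'$. So the new frame is split, and it is rigid by (L3).

Now let $E/C$ be a $p$-group. Put $L=QS$ and $P_0=C_{E_p}(L)=P\cap E$, and let $\eta$ extend $\iota_p$ to $P$. Then $[P_0,P_0]\le C_p\cap\ker\eta=1$. Since $C_{E/C}(L)$ is orthogonal to $[E/C,L]$, we get $P_0\le R$ and $C_V(L)=0$.

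\emph{Step 1: a $q$-group containing the possible enlargements.}
Let bars denote images in $X/E_p$. By Lemmas~\ref{join} and~\ref{sylow}, the $SP$-invariant $q$-subgroups of $\bar A$ generate a $q$-group $\bar\Sigma$. Choose a Hall $p'$-subgroup $\Sigma S\ge L$ of the preimage of $\bar\Sigma\bar S$, where $\Sigma$ is its Sylow $q$-subgroup. Then $Q\trianglelefteq\Sigma$. The Hall $p'$-subgroups of this preimage that contain $L$ are conjugate under $P_0$. Hence $P=P_0P_2$, where $P_2=N_P(\Sigma)$.

Write the Sylow $p$-subgroup of $R$ as $R_0\times R_1$, where $\Sigma S$ centralizes $R_0$ and $R_1=[R,\Sigma S]$. The group $R_1$ meets $C$ trivially, so it is elementary abelian. With $P_1=C_{R_1}(L)$ we have $P_0=R_0\times P_1$ and $P_0\cap P_2=R_0$. Therefore
$$P=P_1\rtimes P_2.$$

\emph{Step 2: the choice of $\lambda$.}
Apply Lemma~\ref{vector} to $\Sigma/Q$ and $SP_2$, acting on the module $W$ of $Q$-invariant characters of $R_1$. We obtain $\nu\in C_W(SP_2)$ whose stabilizer $D$ in $\Sigma$ fixes all of $C_W(SP_2)$.

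The group $D$ is normalized by $SP_2$. The $p$-group $P_2$ acts on $C_{[W,DS]}(S)$ without nonzero fixed points, so this space is zero. Thus $L$ and $DS$ fix the same characters of $R_1$, and hence the same elements of $R_1$. In particular,
$$[D,P_0]=1.\eqno{(4.1)}$$

Let $\lambda\in\Irr(R|\iota)$ be equal to $\eta$ on $R_0$ and to $\nu$ on $R_1$. It is fixed by $LP$. By $(*)$ there is a unique $L$-invariant section, and $P$ fixes it too. For the resulting step we have $LP\le U$. We obtain a linked frame of $X'$, and by (L1) the image $P'$ of $P$ is a Sylow $p$-subgroup of $\mathcal N'$.

\emph{Step 3: the new frame is split and rigid.}
The linear character of $P_1\rtimes P_2$ that equals $\nu$ on $P_1$ and $\eta$ on $P_2$ agrees with $\lambda$ on $P\cap E$. It therefore gives an extension of $\iota_p$ to $P'$.

Suppose that $S'P'$ normalizes an enlargement of $Q'$ inside $Q'A_i'$. By (L2), its image in $\bar X$ is an $SP$-invariant $q$-subgroup of $\bar Q\bar A_i$, and so lies in $\bar\Sigma$. Let $Q^+$ be its preimage in $\Sigma$. Then $Q^+\le QK_i$, and $Q^+$ normalizes $Q$ and fixes $\delta_{i-1}$. So $Q^+$ is an enlargement of $Q$, and it is normalized by $SP_2$. It also lies in $EU=X_\lambda$, whence $Q^+\le D$. By (4.1), $Q^+$ is normalized by all of $SP$. This contradicts rigidity in $X$.
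\end{proof}

\section{Proofs of Theorems A and B}
Let $G$ be an $M$-group of odd order, let $N\trianglelefteq G$, and let $\pi$ be a set of two odd primes. Choose a $G$-chief series $1=N_0<\dots<N_m=N$. Take $C$ of order $|G|$, and put
$$X=G\times C,\qquad K_i=N_i\times C.$$

Along a descent of $X$, put $W^0=0$. As long as $E_i$ centralizes $W^i$, use Lemma~\ref{reduce} to define an anisotropic $X_{i+1}$-module $W^{i+1}$ from $W^i$, with any choice of $A$. Whenever $W^j$ is defined, all members of $\Irr(W^j*X_j|\iota)$ are monomial. Moreover, Lemma~\ref{classes} shows that for each prime $q$,
$$[W^j_q]=[V^1_q\oplus\cdots\oplus V^j_q]\quad\text{on }U_j.\eqno{(5.1)}$$

\begin{prop}\label{key}
For every $\pi$-descent of $X$ of length $j<m$, the module $W^j$ is defined and is centralized by $E_j$.
\end{prop}
\begin{proof}
Take a counterexample with $j$ minimal. Then $W^j$ is defined, and $M=E_j/C$ acts nontrivially on $W^j_q$ for some prime $q$. All the $V^i$ are $\pi$-groups, so we may write $\pi=\{p,q\}$. The group $M$ is an $\ell$-group for some prime $\ell$. By Lemma~\ref{classes}(3), $\ell\ne q$ and $W^j_q$ is not $M$-trivial on $X_j/C$.

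We regard $X_j/C$ as a subgroup of $G/N_j$. Let $g$ and $Y=C_M(g_{\ell'})\langle g\rangle$ be given by Theorem C. Let $\sigma=g_{p'}$, which is a $\pi'$-element, and let $T_0$ be the Sylow $p$-subgroup of $Y$. Put
$$S_0=\begin{cases}\langle\sigma\rangle&\text{if }\ell=p,\\ M\langle\sigma\rangle&\text{if }\ell\notin\pi.\end{cases}$$
Then $T_0$ centralizes $\sigma$ and normalizes $S_0$, and $Y\le S_0T_0$. Hence
$$W^j_q\text{ is not $M$-trivial on }S_0T_0.\eqno{(5.2)}$$
If $\ell\notin\pi$, then $M=N_{j+1}/N_j$, by the definition of a $\pi$-descent. We now construct a second descent, using the series up to $K=K_j$.

\emph{Step 1: extracting a frame.}
By Lemma~\ref{hall}, our descent corresponds to a descent of $X^\flat$ for some Hall pair $(H,\mu)$. The $q'$-group $H$ lies in $U_j\cap K_j$, so it centralizes $W^j$. Restrict (5.1) to $N_{U_j}(H)_\mu$ and keep the composition factors centralized by $H$. This gives
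$$[W^j_q]=\Bigl[\,\bigoplus_{i\le j} C_{V^i_q}(H)\Bigr]\quad\text{on }U_j^\flat.\eqno{(5.3)}$$

In $X_j^\flat=X_j$, the pair $(C_q,\iota_q)$ and the Hall $\pi'$-subgroup of the preimage of $S_0$ form a frame. It has no enlargements, and its stabilizer covers $T_0$. Apply Lemma~\ref{up} $j$ times to obtain a rigid frame $(Q,\delta,S)$ of $X^\flat$, with stabilizer $\mathcal N$ and module $\Lambda$. Here $S\le U_j^\flat$ maps onto $S_0$. By (L1), some $p$-subgroup $T$ of $\mathcal N\cap U_j^\flat$ maps onto $T_0$. By (L1) and (5.3),
$$[\Lambda]=[W^j_q]\quad\text{on }ST.\eqno{(5.4)}$$

\emph{Step 2: changing $\mu$.}
Write $H=H_0\times C_{\pi'}$ and $\mu=\mu_0\times\iota_{\pi'}$, where $H_0\le N_j$. Put $\Gamma=N_G(H_0)$ and $B=H_0/[H_0,H_0]$, and let $L$ be a complement to $H_0$ in $\Gamma\cap N_j$. The decomposition $B=C_B(L)\times[B,L]$ is $\Gamma$-invariant. Let $\mu_1$ agree with $\mu_0$ on $[B,L]$ and be trivial on $C_B(L)$. Then
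$$\Gamma_{\mu_0}\le\Gamma_{\mu_1},\qquad\Gamma_{\mu_0}\cap N_j=\Gamma_{\mu_1}\cap N_j.$$
By the Frattini argument $\Gamma=H_0N_\Gamma(L)$, and $H_0\cap N_\Gamma(L)=C_{H_0}(L)\le\ker\mu_1$. Hence $\mu_1$ extends to $\Gamma_{\mu_1}$.

Let $X^\natural$ be the group attached to the Hall pair $(H,\mu_1\times\iota_{\pi'})$. Both $\iota_{\pi'}$ and $\iota_p$ extend to $X^\natural$. Furthermore,
$$X^\flat/C_{\pi'}=(\Gamma_{\mu_0}/H_0)\times C_\pi\ \le\ (\Gamma_{\mu_1}/H_0)\times C_\pi=X^\natural/C_{\pi'},$$
and the two series coincide under this inclusion. Frames, their modules and their enlargements depend only on these quotients. So we may view $(Q,\delta,S)$ and $T$ inside $X^\natural$. The stabilizer of the frame can only grow, so the frame remains rigid. It is also split.

\emph{Step 3: the new descent.}
Choose a Sylow $p$-subgroup of the new stabilizer that contains $T$, and apply Lemma~\ref{down} $j$ times. We obtain a descent of $X^\natural$ with $ST\le U_j^\natural$. By Lemma~\ref{hall} it corresponds to a $\pi$-descent of $X$ through $K_j$. Let $X^*$ be the last group of this descent. By the minimality of $j$, its anisotropic module $W^*$ is defined, and all members of $\Irr(W^**X^*|\iota)$ are monomial.

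The subgroup $X^*/C$ of $G/N_j$ contains $S_0T_0$. Put $M^*=(X^*/C)\cap(N_{j+1}/N_j)$. The derivation of (5.4) applies to the new descent and gives $[\Lambda]=[W^*_q]$ on $ST$. Thus $W^*_q$ and $W^j_q$ have the same class on $S_0T_0$. Since $M^*\cap S_0T_0=M\cap S_0T_0$, it follows from (5.2) that
$$W^*_q\text{ is not $M^*$-trivial on }S_0T_0.\eqno{(5.5)}$$

The descent of $X^\natural$ factors out only $\pi$-groups, so $\iota_{\pi'}$ extends to $X^*$. The last frame is split, so $\iota_p$ extends to every $p$-subgroup of $X^*$ that normalizes $S_0$.

\emph{Step 4: the contradiction.}
If $\ell=p$, apply Lemma~\ref{force} to $X^*$ and $\sigma$, choosing the Sylow subgroup so that its image contains $T_0$.

If $\ell\notin\pi$, then $M^*=M$. Because $\iota_{\pi'}$ extends, the preimage of $M$ in $X^*$ is $C\times M_0$ for some $M_0\trianglelefteq X^*$. A $p$-element that centralizes $\sigma$ modulo $M$ normalizes $S_0$, so we may apply Lemma~\ref{force} in the same way to $X^*/M_0$. Inflate the resulting character to $X^*$. Any subgroup from which it is induced contains its kernel, and hence contains $M_0$.

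In both cases we obtain $\psi\in\Irr(X^*|\iota)$ such that $I/C$ contains a conjugate of $S_0T_0$ whenever $\psi$ is induced from $I$. By Lemma~\ref{monomial}, $W^*_q$ is $M^*$-trivial on $S_0T_0$. This contradicts (5.5).
\end{proof}

\noindent\emph{Proof of Theorem B.}
Choose $\pi$ to contain the prime divisors of $\theta(1)$. For a descent of $X$, write $K^{(i)}=(U_i\cap K_m)/D_i$. For $i=0,\dots,m$ we construct a $\pi$-descent of length $i$ with
$$|K^{(i)}:C|_{\pi'}=|K_m:K_i|_{\pi'},\eqno{(5.6)}$$
together with a triple $(W^i*X_i,\,W^i*K^{(i)},\,\theta_i)$ obtained from $(X,K_m,\theta\times\iota)$ by linear reductions. For $i=0$ there is nothing to do.

Suppose this has been done for some $i<m$. By Proposition~\ref{key}, $E_i$ centralizes $W^i$, and so is normal in $W^i*X_i$. Choose $\lambda\in\Irr(Z(E_i))$ under $\theta_i$, choose any section, and make the two reductions of Lemma~\ref{reduce}. The second one is allowed, because all extensions of $\iota$ to $A*C$ are conjugate under $(W^i\perp V^{i+1})*C$.

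Both $|K^{(i)}:K^{(i)}_\lambda|$ and $|V^{i+1}|^{1/2}$ divide $\theta_i(1)$, which divides $\theta(1)$. Hence (5.6) holds for $i+1$, and $V^{i+1}$ is a $\pi$-group. These two facts show that we again have a $\pi$-descent.

At the end, $W^m*K^{(m)}=W^m*C$ is nilpotent. The preimages in $G\times C$ of all the subgroups used contain $C$, and all the linear characters used lie over $\iota$. Intersecting with $G$ gives the required reductions of $(G,N,\theta)$.\qed

\medskip
\noindent\emph{Proof of Theorem A.}
The character $\theta'$ of Theorem B is monomial, because nilpotent groups are $M$-groups, and it induces $\theta$.\qed

\section{Examples}
The example of Dade and van der Waall has order $2^9\cdot7$, so Theorem A is false for groups of even order.

It is also not enough to assume that the characters of $G$ lying over $\theta$ are monomial. The following example is of a known type (compare~\cite{D81}). Let $E$ be extraspecial of order $5^3$ and exponent $5$. Let $P=\langle x,y\rangle$ be extraspecial of order $3^3$ and exponent $3$, with center $\langle z\rangle$. Let $x$ act irreducibly on $E/Z(E)$ and trivially on $Z(E)$, and let $y$ and $z$ centralize $E$. Put $G=E\rtimes P$.

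Let $\chi$ be the product of a faithful irreducible character of $P$ and an extension to $G$ of a faithful irreducible character of $E$. Then $\chi$ is irreducible of degree $15$. It is monomial, being induced from the nilpotent group $E\times\langle y,z\rangle$. Its constituents on $N=E\langle x,z\rangle$ have degree $5$ and induce $\chi$. They are not monomial, since $N$ has no subgroup of index $5$.

Finally, the restriction to two primes is needed to make $\Sigma$ a $q$-group in Lemma~\ref{down}. Lemma~\ref{vector} is false for general groups of odd order prime to $p$, even with $T=1$. Let $\Sigma$ be the group of maps $v\mapsto bv^{7^i}$ of $\mathbb F_{7^3}$ with $b^{57}=1$. It has order $3^2\cdot19$ and acts faithfully. However, each $w\ne0$ is fixed by the nonidentity map $v\mapsto w^{-6}v^7$. The same group underlies the counterexample of Huang and Hua~\cite[Section 4]{HH}. Degrees with three prime divisors will therefore require a further idea.

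\section{Applications}
Theorem A proves the conjecture for a class of normal subgroups with unbounded Fitting height and an unbounded number of prime divisors.

\begin{cor}
Let $N$ be a normal subgroup of an $M$-group of odd order. If no irreducible character degree of $N$ is divisible by three distinct primes, then $N$ is an $M$-group. In particular, this holds if $N$ has an abelian normal subgroup of index $p^aq^b$.
\end{cor}
\begin{proof}
The first statement is immediate from Theorem A. The second follows from It\^o's theorem~\cite[Theorem 6.15]{I}.
\end{proof}

Theorem~\ref{Lou} is a special case. We also obtain a restriction on any counterexample to the conjecture.

\begin{cor}
If $\theta$ is a non-monomial irreducible character of a normal subgroup of an $M$-group of odd order, then $\theta(1)$ is divisible by three distinct primes. In particular, $\theta(1)\ge105$.
\end{cor}

\end{document}
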